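\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\st}{\::\:}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
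\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of exponential returns to Pesin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gou\"ezel and Stoyanov proved that, if a matrix cocycle has exponential large
deviations for all exponents, then orbits spend most of their time in a Pesin
set, up to an exponentially small probability. We give a short proof of this
theorem, based on Birkhoff sums of Jacobians in place of a quantitative
Oseledets theorem. We also give a short direct proof that its hypothesis
holds for every cocycle with invariant continuous holonomies over a
transitive subshift of finite type with a Gibbs measure. This contains the
locally constant case and the pinching and twisting case treated by these
authors.
\end{abstract}

\maketitle

\section{Introduction and main results}

Oseledets theorem describes the growth of vectors under a linear cocycle, with
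error terms that depend on the base point in a merely measurable way. Pesin
sets are the sets on which these errors are uniform. Birkhoff's theorem shows
that typical orbits spend most of their time in a large Pesin set, but it
gives no rate. An exponential rate is what Stoyanov requires
in~\cite{St23} to obtain exponential mixing for Gibbs measures of contact
Anosov flows.

Gou\"ezel and Stoyanov~\cite{GS} obtained such a rate. Their main theorem
derives it from large deviations for the norms of the cocycle and of its
exterior powers, and a second theorem establishes these large deviations for
several classes of cocycles. The purpose of this article is to give simpler
proofs of both. The main one is Theorem~\ref{thm:returns} below. Its proof
occupies Sections~\ref{sec:jacobian}--\ref{sec:returns}, which are
independent of Section~\ref{sec:holonomies}.

\medskip

Throughout, $T$ is a homeomorphism of a compact metric space $X$, $\mu$ is an
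ergodic invariant probability measure, and $M:X\to\GL_d(\R)$ is continuous.
For $n\geq0$ we write
\[
  M^n(x)=M(T^{n-1}x)\dotsm M(x),\qquad M^{-n}(x)=M^n(T^{-n}x)^{-1},\qquad
  S_nu=\sum_{k=0}^{n-1}u\circ T^k .
\]
The Lyapunov exponents of $M$ are $\lambda_1\geq\dotsb\geq\lambda_d$, and
$E_i(x)$ is the Oseledets subspace of $\lambda_i$, so that $E_i=E_j$ when
$\lambda_i=\lambda_j$.

\begin{definition}
A sequence of sets $Z_n$ is \emph{exponentially small} if $\mu(Z_n)\leq
Ce^{-n/C}$ for some $C>0$ and all $n\geq 0$. A sequence of functions $u_n$
has \emph{exponential large deviations} around $\lambda\in\R$ if the sets
$\{\abs{u_n-n\lambda}\geq n\epsilon\}$ are exponentially small for each
$\epsilon>0$. The cocycle $M$ has \emph{exponential large deviations for all
exponents} if, for $1\leq p\leq d$, the sequence $\log\norm{\Lambda^pM^n}$
has exponential large deviations around $\lambda_1+\dotsb+\lambda_p$.
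\end{definition}

We always assume the following property of the base dynamics:
\begin{equation}
\label{eq:base}
  \text{for every continuous $u$, the sequence $S_nu$ has exponential large
  deviations.}
\end{equation}
It is classical~\cite{Kifer,Young} that \eqref{eq:base} holds in the setting
of~\cite{GS}, where $T$ is a transitive two-sided subshift of finite type and
$\mu$ is the Gibbs measure of a H\"older potential (a \emph{Gibbs measure}
for short). Continuous vector bundles over a subshift are trivial, so nothing
is lost by working with matrices.

\subsection{Large deviations from holonomies}

Let $T$ be a subshift of finite type on a space $\Sigma$. We denote by
$W^s(x)$ and $W^u(x)$ the local stable and unstable sets of $x$, made of the
points $y$ such that $y_k=x_k$ for all $k\geq0$, respectively for all
$k\leq0$.

\begin{definition}
The cocycle $M$ has \emph{invariant continuous holonomies} if there are
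invertible matrices $H^*_{x\to y}$, defined for $*\in\{s,u\}$ and $y\in
W^*(x)$ and continuous in $(x,y)$, such that $H^*_{y\to z}H^*_{x\to
y}=H^*_{x\to z}$ and
\[
  M(y)H^s_{x\to y}=H^s_{Tx\to Ty}M(x),\qquad
  M^{-1}(y)H^u_{x\to y}=H^u_{T^{-1}x\to T^{-1}y}M^{-1}(x).
\]
\end{definition}

\begin{thm}
\label{thm:holonomies}
Over a transitive subshift of finite type with a Gibbs measure, every
continuous cocycle with invariant continuous holonomies has exponential large
deviations for all exponents.
\end{thm}

This is proved in \cite[Theorem~1.5 (4)--(6)]{GS} when the cocycle is in
addition locally constant, or pinching and twisting, or two-dimensional. The
general statement is mentioned there as an expected result that the method,
based on the uniqueness of $u$-states, does not reach. We have not found it
in the later literature. The elementary items (1)--(3) of that theorem are
recalled in Remark~\ref{rmk:easy}.

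\subsection{Returns to Pesin sets from large deviations}

For $\epsilon>0$, the Pesin function of~\cite{GS} is
\begin{equation}
\label{eq:A}
  A_\epsilon(x)=\max_{1\leq i\leq d}\ \sup_{v\in E_i(x)\setminus\{0\}}\
  \sup_{m,n\in\Z}\ \frac{\norm{M^n(x)v}}{\norm{M^m(x)v}}\,
  e^{-(n-m)\lambda_i}e^{-(\abs n+\abs m)\epsilon/2},
\end{equation}
and the Pesin sets are its sublevel sets.

\begin{thm}
\label{thm:returns}
Assume that \eqref{eq:base} holds and that $M$ has exponential large
deviations for all exponents. For all $\epsilon,\delta>0$, there is $C>0$
such that, for every $n\geq0$,
\[
  \mu\bigl\{x\st \Card\{j\in[0,n-1]\st A_\epsilon(T^jx)>C\}\geq\delta n\bigr\}
  \leq Ce^{-n/C}.
\]
\end{thm}

For a subshift of finite type with a Gibbs measure, this is
\cite[Theorem~1.7]{GS}. The original proof is the only one we know of. It
combines a return theorem for subadditive cocycles \cite[Theorem~4.1]{GS}, a
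deterministic Oseledets theorem that needs nearly optimal rates for all pairs
of singular subspaces \cite[Theorem~5.1]{GS}, and a control of the angles
between the past and future flags.

We use none of these. Our starting point is that the logarithm of the
Jacobian of $M$ on a fast Oseledets subspace, although only measurable,
satisfies~\eqref{eq:base} like a continuous function: its Birkhoff sums
almost telescope into a difference of two logarithms of norms
(Section~\ref{sec:jacobian}). Next, if a matrix expands the volume of a
$p$-dimensional subspace almost as much as it can, then it expands every
vector of this subspace by almost its $p$-th singular value or more. This
bounds $\log A_\epsilon$ in terms of the Birkhoff sums of a single
nonnegative function with small integral (Section~\ref{sec:pointwise}). The
covering argument of the Hardy--Littlewood maximal inequality then finishes
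the proof (Section~\ref{sec:returns}).

\subsection{Consequences and related work}

The two theorems combine as follows.

\begin{cor}
Over a transitive subshift of finite type with a Gibbs measure, the
conclusion of Theorem~\ref{thm:returns} holds for every continuous cocycle
with invariant continuous holonomies.
\end{cor}

This applies to all locally constant cocycles and to all fiber-bunched
H\"older cocycles, since they have such holonomies~\cite{BV,AV}.

For pinching and twisting fiber-bunched cocycles, Park and Piraino~\cite{PP}
and Duarte, Klein and Poletti~\cite{DKP} have given spectral proofs of large
deviations, with more precise conclusions than
Theorem~\ref{thm:holonomies}. Stoyanov~\cite{St22} obtains large deviations
when the Oseledets flags are semicontinuous, by studying the inverse cocycle
on the fast subspaces, and then appeals to \cite[Theorem~1.7]{GS}.

Several of our ingredients are known. The comparison of consecutive singular
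directions in Section~\ref{sec:jacobian} is the first step in the proofs of
Oseledets theorem by Raghunathan~\cite{Rag} and Ruelle~\cite{Ruelle}. Duarte
and Klein~\cite{DK} showed that large deviations give a rate of convergence
for these directions, and the telescoping sum is close in spirit to the
avalanche principle of Goldstein and Schlag~\cite{GoS}. The subbundle $L$ of
Section~\ref{sec:holonomies} is the analogue of the subspace introduced by
Furstenberg and Kifer~\cite{FK} and by Hennion~\cite{Hennion} for independent
matrices; see~\cite{AG} for its use in large deviations. The semicontinuity
argument that we apply to it is modelled on those of~\cite{BV,AV}.

\section{Preliminaries}

\subsection{Singular values and Oseledets theorem}
\label{subsec:oseledets}

All norms are Euclidean. Let $s_1(B)\geq\dotsb\geq s_d(B)$ be the singular
values of an invertible matrix $B$. Then
\[
  \norm{\Lambda^pB}=s_1(B)\dotsm s_p(B),\qquad\text{and}\qquad
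  \frac{s_2(\Lambda^pB)}{s_1(\Lambda^pB)}=\frac{s_{p+1}(B)}{s_p(B)}
  \quad\text{if }1\leq p<d.
\]
Hence $M$ has exponential large deviations for all exponents if and only if
each sequence $\log s_p(M^n)$ has exponential large deviations around
$\lambda_p$. As $s_p(M^{-n}(x))=1/s_{d+1-p}(M^n(T^{-n}x))$, this property
passes to the inverse cocycle over $T^{-1}$.

We write $\Jac(B|F)$ for the factor by which $B$ multiplies volumes in a
subspace $F$. If $\dim F=p$, then $\Jac(B|F)\leq\norm{\Lambda^pB}$.

We use Oseledets theorem in its usual qualitative
form~\cite{Arnold,Viana}. On an invariant set of full measure, $\R^d$ is the
direct sum of the distinct spaces $E_i(x)$, which are measurable and satisfy
$M(x)E_i(x)=E_i(Tx)$. Moreover, when $n\to\pm\infty$:
\begin{itemize}
\item $\frac1n\log\norm{M^n(x)v}\to\lambda_i$, uniformly over unit vectors
  $v\in E_i(x)$;
\item if $F$ is a sum of Oseledets subspaces, then
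  $\frac1n\log\Jac(M^n(x)|F(x))$ tends to the sum of the corresponding
  exponents with multiplicities, and the angle at $T^nx$ between $F$ and the
  sum of the other Oseledets subspaces is $e^{o(n)}$.
\end{itemize}

\subsection{Birkhoff sums}

If the sets $Z_n$ are exponentially small, then so are the sets
$\bigcup_{m\geq n}T^{k(m,n)}Z_m$, for any integers $k(m,n)$. We use this
without comment.

Let $\cE$ be the set of bounded measurable functions $u$, defined almost
everywhere, such that $S_nu$ has exponential large deviations (necessarily
around $\int u\dd\mu$). It is a vector space, and it contains the continuous
functions by~\eqref{eq:base}. Since $\mu$ is invariant, $\cE$ is stable under
composition with $T$, and is unchanged if $T$ is replaced by $T^{-1}$.

The following averaging device is standard in subadditive ergodic theory
(compare \cite[Lemma~3.1]{GS}).

\begin{lem}
\label{lem:average}
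Suppose that two real sequences satisfy $\abs{\phi_{k+1}-\phi_k}\leq K$ and
$\phi_{k+N}-\phi_k\leq Ng_k$ for all $k\in\Z$, where $N\geq1$. Then
$\phi_n-\phi_m\leq 2KN+\sum_{m\leq k<n}g_k$ whenever $m\leq n$.
\end{lem}
\begin{proof}
The averages $\psi_k=(\phi_k+\dotsb+\phi_{k+N-1})/N$ satisfy
$\psi_{k+1}-\psi_k\leq g_k$ and $\abs{\psi_k-\phi_k}\leq KN$.
\end{proof}

\section{Exponential large deviations for cocycles with holonomies}
\label{sec:holonomies}

This section contains the proof of Theorem~\ref{thm:holonomies}. The exterior
powers of $M$ inherit its holonomies, so it is enough to treat
$\log\norm{M^n}$.

The upper bound holds for every continuous cocycle, as
in~\cite[Proposition~3.3]{GS}. Given $\epsilon>0$, choose $N$ such that
$u=\frac1N\log\norm{M^N}$ has integral less than $\lambda_1+\epsilon$.
Lemma~\ref{lem:average}, applied to $\phi_k=\log\norm{M^k(x)}$, gives
$\log\norm{M^n}\leq S_nu+O(1)$. By~\eqref{eq:base},
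\begin{equation}
\label{eq:upper}
  \text{the sets $\{\log\norm{M^n}\geq n(\lambda_1+\epsilon)\}$ are
  exponentially small.}
\end{equation}
For the lower bound, we will take the quotient by the vectors that grow
slowly for almost every choice of the future.

\subsection{Notation}

If $x_0=z_0$, let $\langle x,z\rangle$ be the point with the past of $x$ and
the future of $z$. Fix a point $z^a$ in each cylinder $[a]=\{z\st z_0=a\}$,
and change coordinates above $x$ by the matrix $H^u_{x\to\langle
x,z^{x_0}\rangle}$. This continuous conjugacy changes $\log\norm{M^n}$ by a
bounded amount, and lets us assume that $H^u=\Id$. Then $M(x)$ depends only
on $(x_k)_{k\leq1}$. Thus, when $y$ varies in $W^u(x)$, the matrix $M^n(y)$
depends only on $y_1,\dotsc,y_n$.

Let $\mu_x$ be the image of $\mu(\,\cdot\mid[x_0])$ under $z\mapsto\langle
x,z\rangle$. This probability measure on $W^u(x)$ depends only on the past of
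$x$. Recall the Gibbs property~\cite{Bowen}: if $\phi$ is the potential and
$P$ its pressure, then $\mu[x_0\dotsm x_{n-1}]$ equals $e^{S_n\phi(x)-nP}$ up
to a factor bounded away from $0$ and $\infty$. So, for admissible words $wa$
and $aw'$ sharing the symbol $a$, the ratios $\mu[waw']/\mu[wa]$ and
$\mu[aw']/\mu[a]$ are uniformly comparable. In other words, there is $K\geq1$
such that
\begin{equation}
\label{eq:gibbs}
  K^{-1}\mu_{T^ny}\leq T^n_*\bigl(\mu_x(\,\cdot\mid y_1,\dotsc,y_n)\bigr)
  \leq K\mu_{T^ny}
\end{equation}
for all $x$, all $y\in W^u(x)$ and all $n\geq0$. We take $K$ large enough to
bound also $\norm{H^s}$, $\log\norm{M}$ and $\log\norm{M^{-1}}$.

For every $y\in\Sigma$, define the slow subspace
\[
  V(y)=\Bigl\{v\in\R^d\st
  \limsup_{n\to+\infty}\tfrac1n\log\norm{M^n(y)v}<\lambda_1\Bigr\}.
\]
The relations $M(y)V(y)=V(Ty)$ and $H^s_{y\to z}V(y)=V(z)$ hold everywhere.
For $\mu$-almost every $z$, the space $V(z)$ is the sum of the Oseledets
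subspaces other than $E_1(z)$. Splitting a vector $w$ along $E_1(z)\oplus
V(z)$, we then get from Oseledets theorem
\begin{equation}
\label{eq:fast}
  \dist(M^n(z)w,V(T^nz))\geq e^{n\lambda_1-o(n)}\dist(w,V(z)),
\end{equation}
where the term $o(n)$ depends on $z$ but not on $w$.

\subsection{The subbundle of almost surely slow vectors}

Set
\[
  h(x,v)=\mu_x\{y\st v\in V(y)\},\qquad L(x)=\{v\st h(x,v)=1\}.
\]
Then $L(x)$ is a subspace, it depends only on the past of $x$, and
$L(x)\subseteq V(y)$ for $\mu_x$-almost every $y$. It is a proper subspace,
since $\dim V(\langle x,z\rangle)=\dim V(z)<d$ for almost every $z$. The
number $h(x,v)$ is unchanged if one multiplies $v$ by a nonzero scalar or
adds to it a vector of $L(x)$.

\begin{lem}
\label{lem:L}
The spaces $L(x)$ form a continuous subbundle, and $M(x)L(x)=L(Tx)$.
Moreover, $h(x,v)=0$ for all $x$ and all $v\notin L(x)$.
\end{lem}
\begin{proof}
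By invariance of $V$ under stable holonomies,
\[
  h(x,v)=\mu\bigl(\{z\st H^s_{\langle x,z\rangle\to z}v\in V(z)\}
  \bigm|[x_0]\bigr).
\]
For fixed $z$, the condition between braces is closed in $(x,v)$. By Fatou's
lemma, $h$ is upper semicontinuous. In particular, the graph of $L$ is
closed. Next, \eqref{eq:gibbs} and the invariance of $V$ under $M$ give, for
$y\in W^u(x)$,
\begin{equation}
\label{eq:conditional}
  \mu_x\bigl(\{y'\st v\notin V(y')\}\bigm| y_1,\dotsc,y_n\bigr)
  \geq K^{-1}\bigl(1-h(T^ny,M^n(y)v)\bigr).
\end{equation}
Taking $n=1$ and $y=x$, we get $M(x)L(x)\subseteq L(Tx)$.

The set where $\dim L$ is maximal is therefore closed, forward invariant, and
a union of local unstable sets. By transitivity, each local unstable set
contains a point with dense forward orbit. Hence $\dim L$ is constant. It
follows that $L$ is continuous, as its graph is closed, and that
$M(x)L(x)=L(Tx)$.

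The set of pairs $(x,v)$ with $v$ a unit vector orthogonal to $L(x)$ is
compact, so $h$ attains on it a maximum $1-c<1$. Thus $h(x,v)\leq 1-c$
whenever $v\notin L(x)$. For such a pair, $M^n(y)v\notin L(T^ny)$, so the
left side of~\eqref{eq:conditional} is at least $c/K$ for all $y$ and $n$. By
the martingale convergence theorem, it tends $\mu_x$-almost surely to the
indicator function of $\{y\st v\notin V(y)\}$. This set thus has full
measure.
\end{proof}

For $v\notin L(y)$, we measure the expansion in the quotient by
\[
  \sigma_n(y,v)=\log\frac{\dist(M^n(y)v,L(T^ny))}{\dist(v,L(y))}.
\]
It satisfies
\[
  \sigma_{n+m}(y,v)=\sigma_n(y,v)+\sigma_m(T^ny,M^n(y)v),\qquad
  -Kn\leq\sigma_n(y,v)\leq\log\norm{M^n(y)}.
\]
When $y$ varies in $W^u(x)$, it depends only on $v$ and $y_1,\dotsc,y_n$.

\begin{lem}
\label{lem:uniform}
For each $\epsilon>0$, the measure
$\mu_x\{y\st\sigma_n(y,v)<n(\lambda_1-\epsilon)\}$ tends to $0$ as
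$n\to\infty$, uniformly over $x\in\Sigma$ and $v\notin L(x)$.
\end{lem}
\begin{proof}
We may restrict to unit vectors orthogonal to $L$. By compactness, it
suffices to prove the convergence when $n$ runs through a subsequence and the
pair $(x^n,v^n)$ used at time $n$ tends to a limit $(x,v)$, with $x^n_0=x_0$.
We have $v\notin L(x)$ by continuity of $L$.

For $z\in[x_0]$, put $y^n=\langle x^n,z\rangle$. The vectors $w^n=H^s_{y^n\to
z}v^n$ converge to $w=H^s_{\langle x,z\rangle\to z}v$. For almost every $z$,
three things hold: the estimate~\eqref{eq:fast}, the inclusions
$L(y^n)\subseteq V(y^n)$ for all $n$, and $w\notin V(z)$ (by
Lemma~\ref{lem:L}). For such $z$,
\[
  e^{\sigma_n(y^n,v^n)}\geq\dist(M^n(y^n)v^n,V(T^ny^n))
  \geq K^{-1}\dist(M^n(z)w^n,V(T^nz))\geq e^{n\lambda_1-o(n)},
\]
where the second inequality comes from applying $H^s_{T^ny^n\to T^nz}$. The
lemma follows by dominated convergence in $z$.
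\end{proof}

\subsection{Proof of Theorem~\ref{thm:holonomies}}

Given $\epsilon>0$, choose $\eta>0$ with $2(K\eta)^\epsilon\leq e^{-1}$.
Choose then $N$ such that the measure in Lemma~\ref{lem:uniform} is at most
$\eta$ for $n=N$. Fix $x$ and $v\notin L(x)$, and call $k\geq0$ \emph{bad}
for $y\in W^u(x)$ if
\[
  \sigma_N(T^{kN}y,M^{kN}(y)v)<N(\lambda_1-\epsilon).
\]
This event is determined by $y_1,\dotsc,y_{(k+1)N}$. By~\eqref{eq:gibbs}, its
probability given $y_1,\dotsc,y_{kN}$ is at most $K\eta$. So $j$ prescribed
indices are all bad with probability at most $(K\eta)^j$. Summing over
subsets of $[0,q-1]$, we find that the $\mu_x$-probability of having at least
$\epsilon q$ bad indices in $[0,q-1]$ is at most $2^q(K\eta)^{\epsilon q}\leq
e^{-q}$. Outside this event, since $\lambda_1\leq K$,
\[
  \log\norm{M^{qN}(y)}\geq\sigma_{qN}(y,v)
  \geq qN(\lambda_1-\epsilon-2K\epsilon).
\]
The stable holonomies give $\norm{M^n(z)}\geq K^{-2}\norm{M^n(\langle
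x,z\rangle)}$. Taking one point $x$ in each cylinder $[a]$, and $q=\lfloor
n/N\rfloor$, we conclude that
\[
  \log\norm{M^n}\geq n(\lambda_1-\epsilon-2K\epsilon)-O(1)
\]
outside a set of $\mu$-measure at most $e^{-q}$. As $\epsilon$ is arbitrary,
this and~\eqref{eq:upper} prove the theorem. \qed

\begin{rmk}
\label{rmk:easy}
Items (1)--(3) of \cite[Theorem~1.5]{GS} need no holonomies, and follow
from~\eqref{eq:upper} essentially as in that paper. If all the exponents are
equal, then \eqref{eq:upper} for $M$ and for its inverse controls $s_1(M^n)$
from above and $s_d(M^n)$ from below, hence all singular values. This is
item~(1).

Items (2) and (3) reduce by induction to the following claim: if $G$ is a
continuous invariant subbundle, and the cocycles $M_1$ on $G$ and $M_2$ on
$\R^d/G$ have exponential large deviations for all exponents, then so does
$M$. The Oseledets subspaces of $M_1$ are the nonzero spaces $G\cap E_i$, so
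$\R^d/G$ is the direct sum of the images of the distinct $E_i$. Vectors in
the image of $E_i$ grow at rate at most $\lambda_i$ in the future and at most
$-\lambda_i$ in the past, so they belong to the Oseledets subspace of $M_2$
for $\lambda_i$. The spectrum of $M$ is thus the union of those of $M_1$ and
$M_2$, with multiplicities. The claim now follows from~\eqref{eq:upper} for
the exterior powers, and from the inequality
$\norm{\Lambda^{p+q}M^n}\geq\norm{\Lambda^pM_1^n}\norm{\Lambda^qM_2^n}$ for
block triangular matrices.
\end{rmk}

\section{Exponential large deviations for Jacobians}
\label{sec:jacobian}

From now on, $T$, $\mu$ and $M$ are as in Theorem~\ref{thm:returns}.

\begin{prop}
\label{prop:jacobian}
Suppose that $\lambda_p>\lambda_{p+1}$ or that $p=d$, and let $F(x)$ be the
$p$-dimensional space $E_1(x)+\dotsb+E_p(x)$. Then the function
$f(x)=\log\Jac(M(x)|F(x))$ belongs to $\cE$.
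\end{prop}
\begin{proof}
If $p=d$, then $f$ is continuous. Assume $p<d$. Put $Q=\Lambda^pM$, and let
$K$ bound $\norm{Q}$ and $\norm{Q^{-1}}$. If $\omega(x)$ is a unit vector
spanning the line $\Lambda^pF(x)$, then $f(x)=\log\norm{Q(x)\omega(x)}$. We
compare this bounded function with
\[
  f_m(x)=\log\frac{\norm{Q(x)B_m}}{\norm{B_m}},\qquad\text{where }
  B_m=Q^m(T^{-m}x).
\]

\emph{Step 1: for each $\eta>0$, the sets $Z_m=\{\abs{f-f_m}>\eta\}$ are
exponentially small.}

Let $r_m=s_2(B_m)/s_1(B_m)$. The image of the unit ball under $B_m$ is an
ellipsoid. Let $\omega_m$ be a unit vector along a longest axis, so that
\begin{equation}
\label{eq:ellipsoid}
  \dist(B_mw,\R\omega_m)\leq s_2(B_m)\norm w\qquad\text{for all }w.
\end{equation}
We use this inequality three times. First, for $w=\omega(T^{-m}x)$, it gives
almost surely
\[
  \sin\angle(\omega(x),\omega_m)
  \leq\frac{s_2(B_m)}{\norm{B_m\omega(T^{-m}x)}}
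  =e^{-m(\lambda_p-\lambda_{p+1})+o(m)},
\]
so the lines $\R\omega_m$ converge to $\R\omega(x)$. Second, as
$B_{m+1}=B_mQ(T^{-m-1}x)$, we have $\norm{B_{m+1}}\geq\norm{B_m}/K$, and
$\norm{B_{m+1}}\omega_{m+1}=B_mw$ for some $w$ with $\norm w\leq K$. Hence
\[
  \sin\angle(\omega_{m+1},\omega_m)\leq K^2r_m .
\]
Third, splitting $B_mw$ along $\R\omega_m$ and its orthogonal complement, we
get
\[
  \norm{Q(x)\omega_m}\leq e^{f_m(x)}\leq\norm{Q(x)\omega_m}+Kr_m .
\]
On the unit sphere, the even function $w\mapsto\norm{Q(x)w}$ is $K$-Lipschitz
and at least $1/K$. These three estimates therefore imply that, for some
constant $K'$,
\[
  \abs{f-f_m}\leq K'\sum_{k\geq m}r_k\qquad\text{almost everywhere.}
\]
Now $r_k$ is the ratio $s_{p+1}/s_p$ for the matrix $M^k(T^{-k}x)$. By
hypothesis, the sets $\{r_k>e^{-k(\lambda_p-\lambda_{p+1})/2}\}$ are
exponentially small. For large $m$, their union over $k\geq m$ contains $Z_m$
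up to a null set. This proves Step~1.

\medskip

\emph{Step 2: telescoping.}

By definition, $f_m(T^mx)=\log\norm{Q^{m+1}(x)}-\log\norm{Q^m(x)}$. Summing
over $n\leq m<2n$, we obtain
\[
  \abs[\big]{S_nf(T^nx)-\log\norm{Q^{2n}(x)}+\log\norm{Q^n(x)}}\leq n\eta
\]
outside the exponentially small set $\bigcup_{m\geq n}T^{-m}Z_m$. Since
$\log\norm{Q^n}$ has exponential large deviations and $\eta$ is arbitrary,
$S_nf\circ T^n$ has exponential large deviations. So does $S_nf$, which has
the same distribution.
\end{proof}

\section{A control on the Pesin function by Birkhoff sums}
\label{sec:pointwise}

\begin{prop}
\label{prop:pointwise}
For all $\epsilon,\eta>0$, there are a constant $D$ and a nonnegative
function $g\in\cE$ with $\int g\dd\mu\leq\eta$ such that, almost everywhere,
\begin{equation}
\label{eq:pointwise}
  \log A_\epsilon(x)\leq D+\sup_{r\geq0}
  \Bigl(\sum_{\abs k\leq r}g(T^kx)-\frac{\epsilon r}2\Bigr).
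\end{equation}
\end{prop}
\begin{proof}
Fix $i$, let $p$ be the largest index with $\lambda_p=\lambda_i$, and let $F$
and $f$ be as in Proposition~\ref{prop:jacobian}. Let $B=M^N(x)$, and let $v$
be a unit vector of $E_i(x)$. Completing $v$ to an orthonormal basis of
$F(x)$, we see that
\[
  e^{S_Nf(x)}=\Jac(B|F(x))\leq\norm{Bv}\,\norm{\Lambda^{p-1}B}
  =\norm{Bv}\,\frac{\norm{\Lambda^pB}}{s_p(B)}.
\]
Consequently, $\log\norm{Bv}\geq N\lambda_i-Ng_{i,N}(x)$, where
\[
  g_{i,N}=\abs[\Big]{\frac1N\log s_p(M^N)-\lambda_p}
  +\frac1N\Bigl(\log\norm{\Lambda^pM^N}-S_Nf\Bigr).
\]
Both terms are nonnegative and bounded uniformly in $N$, and they tend to $0$
almost everywhere. So $\int g_{i,N}\dd\mu\to0$. Moreover, $g_{i,N}$ is a
continuous function minus $S_Nf/N$, hence it belongs to $\cE$ by
Proposition~\ref{prop:jacobian}.

The inverse cocycle satisfies the same assumptions
(Paragraph~\ref{subsec:oseledets}), and has exponent $-\lambda_i$ on $E_i$.
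Let $g'_{i,N}$ be the corresponding function. The lower bound for this
cocycle, applied to the unit vector $Bv/\norm{Bv}$ of $E_i(T^Nx)$, reads
$\log\norm{Bv}\leq N\lambda_i+Ng'_{i,N}(T^Nx)$. Set
\[
  g=\sum_{i=1}^d\bigl(g_{i,N}+g'_{i,N}\circ T^N\bigr),
\]
with $N$ so large that $\int g\dd\mu\leq\eta$. Then $g$ is nonnegative and
belongs to $\cE$. For almost every $x$, every $i$ and every unit vector $v\in
E_i(x)$,
\[
  \abs[\big]{\log\norm{M^N(x)v}-N\lambda_i}\leq Ng(x).
\]

Given a nonzero $v\in E_i(x)$, put $\phi_k=\log\norm{M^k(x)v}-k\lambda_i$.
This sequence has uniformly bounded increments, and the invariance of $E_i$
gives $\abs{\phi_{k+N}-\phi_k}\leq Ng(T^kx)$ for all $k\in\Z$. By
Lemma~\ref{lem:average} applied to $\pm\phi$, there is a constant $D$ such
that, for all $m,n\in\Z$,
\[
  \abs{\phi_n-\phi_m}\leq D+\sum_{\abs k\leq r}g(T^kx),\qquad
  \text{where } r=\max(\abs m,\abs n).
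\]
The logarithm of the expression maximized in~\eqref{eq:A} is
$\phi_n-\phi_m-(\abs n+\abs m)\epsilon/2$, and \eqref{eq:pointwise} follows.
\end{proof}

\section{Proof of the exponential returns}
\label{sec:returns}

We now prove Theorem~\ref{thm:returns}. We may assume $\delta\leq1$. Apply
Proposition~\ref{prop:pointwise} with $\eta=\epsilon\delta/64$, and discard
the null set of orbits along which~\eqref{eq:pointwise} fails somewhere.
Since $g\in\cE$ and $\int g\dd\mu\leq\eta$, the sets $\{S_mg>2\eta m\}$ are
exponentially small. Hence there are exponentially small sets $Y_n$ such that
every $x\notin Y_n$ satisfies
\begin{equation}
\label{eq:good}
  \sum_{-\ell\leq k<n+\ell}g(T^kx)\leq2\eta(n+2\ell)
  \qquad\text{for all }\ell\geq0.
\end{equation}

Let $n\geq1$ and $x\notin Y_n$. Call $j\in[0,n-1]$ \emph{bad} if
$A_\epsilon(T^jx)>e^{D+\epsilon}$. By~\eqref{eq:pointwise}, each bad $j$ is
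the center of an interval of integers $J=[j-r,j+r]$ such that
\[
  \sum_{k\in J}g(T^kx)>\epsilon+\frac{\epsilon r}2\geq\frac\epsilon4\Card J .
\]
From these finitely many intervals, extract a minimal family covering the bad
times, and let $\ell$ be the sum of their cardinalities. No integer lies in
three of them: among three intervals with a common point, one is contained in
the union of the other two. Each of them meets $[0,n-1]$ and has at most
$\ell$ elements, so it is contained in $[-\ell,n+\ell)$. As $g\geq0$, we
deduce from~\eqref{eq:good} that
\[
  \frac{\epsilon\ell}4\leq2\sum_{-\ell\leq k<n+\ell}g(T^kx)
  \leq\frac{\epsilon\delta}{16}(n+2\ell).
\]
Thus $\ell\leq\delta n/4+\ell/2$, and the number of bad times is at most
$\ell\leq\delta n/2<\delta n$. The theorem follows, with any
$C\geq\max(1,e^{D+\epsilon})$ such that $\mu(Y_n)\leq Ce^{-n/C}$ for all $n$.
\qed

\end{document}
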